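\documentclass[envcountsame]{llncs}
\usepackage{amsmath, amsfonts, amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\upto}{\ensuremath{\ldots}}
\newcommand{\fold}[2]{\langle #1\rangle_{#2}}
\newcommand{\Pd}{\ensuremath{P\$}}

\title{Deterministic $k$-Mismatch in Multiple Streams\\
in $O(\sqrt{k})$ Time and Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A pattern of length $m$ is to be compared with $s$ texts whose symbols arrive
interleaved in an arbitrary order. After each arrival we must give the Hamming
distance between the pattern and the last $m$ symbols of the updated text, or
say that it exceeds $k$. Clifford, Jalsenius, Porat and Sach solved this problem
deterministically in $O(k)$ time per symbol and $O(m+ks)$ words. We reduce the
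worst case time to $O(\sqrt{k})$ in the same space. This answers one of their
questions, and the time bound is new even for one stream with unlimited space.
On the way we compute all Hamming distances between the pattern and a text of
length $n$ deterministically in $O(n\sqrt{m})$ time, improving the
$O(n\sqrt{m\log\log m})$ bound of Jin and Xu. We also prove that
$\Omega((m+ks)\log m)$ bits are necessary over polynomial size alphabets, so the
space is optimal for every $k$ and $s$. Finally, we show that saving a power of
the logarithm in integer multiplication brings the time down to $o(\sqrt{k})$.
\end{abstract}

\section{Introduction}

We study the $k$-mismatch problem in the multiple stream model of Clifford,
Jalsenius, Porat and Sach~\cite{CJPS:2012}. A pattern $P$ of length $m$ and a
threshold $1\leq k\leq m$ are fixed in advance. At each step an adversary picks
one of $s$ texts and appends a symbol to it. Before the next step we must output
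the Hamming distance between $P$ and the last $m$ symbols of that text if it is
at most $k$, and otherwise report that it is larger. Our algorithms are
deterministic and their time bounds hold for every single arrival.

The algorithm of~\cite{CJPS:2012} takes $O(k)$ time per symbol and $O(m+ks)$
words, and it comes with a space lower bound of $\Omega(m+ks)$ bits. This leaves
two gaps. The first, posed there as an open problem, is in the time: with
$\Theta(m)$ words for each stream, $O(\sqrt{k}\log k+\log m)$ time per symbol is
possible~\cite{CS:2010}. The second is the logarithmic factor between bits and
words. Later algorithms combine roughly $\sqrt{k}$ time with roughly $k$ words
per stream. For general patterns, however, they are randomised, may give wrong
answers, and lose logarithmic factors in both time and space.

We close both gaps, and the time bound we reach has no logarithmic factor. For
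$k=m$ such a bound requires a faster deterministic algorithm for the classical
offline problem, so we start there. In Section~\ref{sec:conv} we give a
deterministic algorithm for sparse convolution and deduce that all
text-to-pattern Hamming distances can be found in $O(n\sqrt{m})$ time. In
Section~\ref{sec:batch} we use it to process $\Theta(k)$ consecutive alignments
of an arbitrarily long pattern in $O(k^{3/2})$ time and $O(k)$ working space.
Section~\ref{sec:k-mismatch} then gives our main result, which is $k$-mismatch
in $s$ streams in $O(\sqrt{k})$ time per symbol and $O(m+ks)$ words.

In Section~\ref{sec:faster} we show that the time falls to
$O(\sqrt{k\log\log k/\log^{\kappa}k})$ if $\ell$-bit integers can be multiplied
in $O(\ell\log^{1-\kappa}\ell)$ Turing machine steps. This is our only
conditional result. In Section~\ref{sec:space} we prove a lower bound of
$\Omega(m\log\sigma+ks\log(\sigma m/k))$ bits for alphabets of size
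$2\leq\sigma\leq m$. Section~\ref{sec:open} lists what remains open.

\section{Related work}

Porat and Porat~\cite{Porat:09} gave the first randomised streaming algorithm
for $k$-mismatch. After improvements in~\cite{CFPSS:2016,GKP:2018}, Clifford,
Kociumaka and Porat~\cite{CKP:2019} obtained $O(k\log\frac{m}{k})$ words and
$O(\log\frac{m}{k}\,(\sqrt{k\log k}+\log^3 m))$ time per symbol, with answers
that are correct with high probability. They also gave a deterministic algorithm
with $O(k)$ words and $O(\sqrt{k\log k}+\log^2 m)$ time for the special case
where the pattern has an approximate period of length $O(k)$. Trade-offs between
space and total time appear in~\cite{GKKP:2020}, and randomised dictionary
matching in multiple streams in~\cite{GKP:2018}. For general patterns we know of
no deterministic algorithm in $O(m+ks)$ words that is faster than the one
in~\cite{CJPS:2012}.

Offline, Abrahamson~\cite{Abrahamson:1987} computed all Hamming distances in a
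text of length $n$ in $O(n\sqrt{m\log m})$ time. Chan, Jin, Vassilevska Williams
and Xu~\cite{CJVX:2023} gave a Las Vegas algorithm with $O(n\sqrt{m})$ time and
a deterministic one with $O(n\sqrt{m}(\log m\log\log m)^{1/4})$ time. Jin and
Xu~\cite{JX:2024} improved the deterministic bound to $O(n\sqrt{m\log\log m})$;
see~\cite{FKN:2026} for a recent account. For offline $k$-mismatch, the
$O(n\sqrt{k\log k})$ bound of~\cite{ALP:2004} has been lowered to
$O(n+nk/\sqrt{m})$, up to logarithmic factors deterministically~\cite{GU:2018}
and without them by a Monte Carlo algorithm~\cite{CJVX:2023}. These are bounds
on total time and do not limit the time spent on one arrival.

Several of our ingredients come from this literature. The plan of
Section~\ref{sec:conv} is that of~\cite{CJVX:2023}: use recursion to identify
the small entries of a convolution, then recover the entries in rounds by
hashing and packed arithmetic. Our contribution there is a cheap deterministic
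choice of modulus. Earlier derandomisations built the modulus from small
primes~\cite{CL:2015,CJVX:2023} or used the large sieve~\cite{JX:2024}. In
Section~\ref{sec:batch}, the use of second differences and of a maximal
approximately periodic prefix comes from~\cite{CKP:2019}. We combine these with
the text representation of~\cite{CS:2010,CJPS:2012}, so that no fingerprints are
needed, and we show how to process a batch without knowing any earlier
distances.

\subsection{Preliminaries and the model}

We use a unit cost RAM with the usual arithmetic and bitwise operations. A word
has $\Omega(\log m)$ bits and can hold a symbol. Logarithms are to base two.

We describe our streaming algorithm in the \emph{read-only preprocessing model}
of~\cite{CJPS:2012}. There the pattern is first turned into a read-only data
structure, the \emph{pattern space}. One text $T$ is then processed, and all
memory that is written to counts as \emph{text space}. Any number of streams can
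share the pattern space. So $O(m)$ pattern space and $O(k)$ text space give
$O(m+ks)$ words for $s$ streams, with no change in the time per symbol.

We identify a vector $z$ with the polynomial $z(x)=\sum_i z_ix^i$, and a
multiset of non-negative integers with its vector of multiplicities. We write
$\|z\|=\sum_i z_i$, and $z\leq v$ is meant entrywise. The \emph{fold}
$\fold{z}{M}$ is the vector of length $M$ obtained by reducing $z(x)$ modulo
$x^M-1$, that is, by adding entries whose indices agree modulo $M$.

When working with vectors of length about $N$, we store long integers with
$\Theta(\log N)$ bits per word. We use the following known fact. Two $\ell$-bit
integers, where $\ell=m^{O(1)}$, can be multiplied deterministically in
$O(\ell)$ time and $O(\ell/\log\ell)$ words, by an FFT on numbers of
$O(\log\ell)$ bits (see~\cite[Section~4.3.3]{Knuth:1997} and~\cite{Furer:2014}).
In particular, two non-negative vectors of length $N$ with $O(\log N)$-bit
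entries can be convolved in $O(N\log N)$ time and $O(N)$ words. We call this
\emph{plain convolution}.

\section{Deterministic sparse convolution}\label{sec:conv}

Let $A$ and $B$ be sets of about $\sqrt{N}$ integers from $[0,N)$. An average
entry of the product $AB$ has $O(1)$ bits, so we aim to compute the product in
$O(N)$ time. The difficulty lies in the minority of large entries. We need two
tools, one to separate these entries from each other and one to control the
carries they cause.

An element of a set $S$ is \emph{isolated modulo $M$} if no other element of $S$
is congruent to it modulo $M$. The first lemma chooses $M$ one bit at a time, by
the method of conditional expectations.

\begin{lemma}\label{lem:modulus}
Let $U$ and $L\geq 2$ be powers of two with $L^3\leq U$, and let
$S\subseteq[0,U)$. In $O(L|S|+U/L)$ time and space we can find
$M\in[U/L,2U/L)$ such that all but at most $2L^4|S|^2/U$ elements of $S$ are
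isolated modulo $M$.
\end{lemma}
\begin{proof}
Let $2^\ell=U/L^3$. For $0\leq i\leq\ell$ and $0\leq\mu<2^i$ define
\[
 \Phi_i(\mu)=\sum_{j=1}^{L}
 \big|\{(y,y')\in S^2 : y'-y\equiv j\mu \pmod{j2^i}\}\big| .
\]
Then $\Phi_0(0)\leq L|S|^2$. The class of $j\mu$ modulo $j2^i$ is the disjoint
union of the classes of $j\mu$ and $j(\mu+2^i)$ modulo $j2^{i+1}$. Hence
\[
 \Phi_i(\mu)=\Phi_{i+1}(\mu)+\Phi_{i+1}(\mu+2^i).
\]
We start from $\mu=0$ and move $\ell$ times to the smaller of the two terms.
This gives $\mu<2^\ell$ with $\Phi_\ell(\mu)\leq L|S|^2/2^\ell=L^4|S|^2/U$.

Put $M=U/L+\mu$, so that $M\equiv\mu\pmod{2^\ell}$. If $y<y'$ in $S$ are
congruent modulo $M$, then $y'-y=jM$ for some $1\leq j\leq L$. As
$jM\equiv j\mu\pmod{j2^\ell}$, this pair is counted by $\Phi_\ell(\mu)$. So at
most $2\Phi_\ell(\mu)$ elements are not isolated.

To evaluate $\Phi$ we store $h^{j,i}=\fold{S}{j2^i}$ for all $j$ and $i$. For a
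fixed $j$ we build $h^{j,\ell}$ from $S$ and then fold it in half repeatedly, in
$O(|S|+j2^\ell)$ time in all. The $j$th term of $\Phi_i(\mu)$ equals
$\sum_y h^{j,i}_y\,h^{j,i}_{(y+j\mu)\bmod j2^i}$ and takes $O(j2^i)$ time to
compute. The total is $O(L|S|+L^22^\ell)=O(L|S|+U/L)$.
\qed
\end{proof}

The factor $L^4$ is far worse than what random hashing would give. We can afford
it because the density of $S$ will fall doubly exponentially while $L$ grows
only exponentially. The second lemma is an instance of the standard monotonicity
argument for chip-firing. Digits are numbered from the least significant one,
starting at zero.

\begin{lemma}\label{lem:carry}
Let $\beta\geq2$ be an integer and let $v$ be a non-negative integer vector of
length $M$ with $\|v\|<M(\beta-1)$. In $O(M)$ time we can find a set $F$ of at
most $2\|v\|/(\beta-1)$ indices with the following property. For every integer
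vector $z$ with $0\leq z\leq v$ and every $y\notin F$, the entry $z_y$ is digit
$y$ of $z(\beta)\bmod(\beta^M-1)$ in base $\beta$.
\end{lemma}
\begin{proof}
Indices are taken modulo $M$. A \emph{carry} at $y$ is allowed when entry $y$ is
at least $\beta$. It subtracts $\beta$ from entry $y$ and adds one to entry
$y+1$. This preserves the value at $\beta$ modulo $\beta^M-1$ and lowers the sum
of the entries by $\beta-1$. We apply carries to $v$, in any order, until none
is allowed. There are at most $\|v\|/(\beta-1)<M$ of them, so with a work list
this takes $O(M)$ time. Let $t_y$ be the number of carries made at $y$, and let
$F=\{y : t_y>0\text{ or }t_{y-1}>0\}$. At the end we have
\begin{equation}\label{eq:stable}
 v_y+t_{y-1}-\beta t_y<\beta \qquad\text{for all } y.
\end{equation}

Now apply carries to $z$ until none is allowed, and let $t'$ count the carries
made so far. We claim that $t'\leq t$ throughout. Indeed, if $t'\leq t$ and a
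carry at $y$ is allowed, then
\[
 \beta\leq z_y+t'_{y-1}-\beta t'_y\leq v_y+t_{y-1}-\beta t'_y,
\]
and so $t'_y<t_y$ by~\eqref{eq:stable}. It follows that the entries of $z$
outside $F$ never change. The final vector has entries below $\beta$ and sum
below $M(\beta-1)$. Its value at $\beta$ is therefore less than $\beta^M-1$, so
it is the vector of digits of $z(\beta)\bmod(\beta^M-1)$.
\qed
\end{proof}

We can now describe the algorithm. Let $N$ be a power of two, and let $A$ and
$B$ be non-empty multisets from $[0,N)$ with $\nu=|A|+|B|\leq 2N$. We want
$c=AB$, which we regard as a vector of length $U=2N$. If $\nu\geq N^{2/3}$ we
use plain convolution.

Otherwise we first multiply $\fold{A}{N/2}$ and $\fold{B}{N/2}$ recursively and
fold the result, obtaining $\fold{c}{N/2}$. Let $u$ consist of four consecutive
copies of this vector and let $\theta=\lceil\log(2+\nu^2/U)\rceil$. Then
\[
 c\leq u \qquad\text{and}\qquad \|u\|=4|A||B|\leq\nu^2\leq 2^\theta U .
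\]
We maintain a set $S$ of unresolved indices and a vector $\tilde c$ that is zero
on $S$ and equal to $c$ elsewhere. Initially $S=[0,U)$. While $S$ is non-empty
we perform rounds $r=0,1,2,\dots$, with parameters
\[
 \theta_r=2^r\theta,\qquad b_r=32\theta_r,\qquad \beta_r=2^{b_r}.
\]
Round $r$ has four steps, in which $\beta=\beta_r$.
\begin{enumerate}
\item If $r=0$, let $M=U$. Otherwise obtain $M$ from Lemma~\ref{lem:modulus}
with $L=4^r$.
\item Let $v$ be the fold modulo $M$ of the vector that equals $u$ on $S$ and is
zero elsewhere. Obtain $F$ from $v$ by Lemma~\ref{lem:carry}.
\item Compute
$Y=\big(\fold{A}{M}(\beta)\cdot\fold{B}{M}(\beta)-\tilde c(\beta)\big)
\bmod(\beta^M-1)$.
\item Find all $i\in S$ that are isolated modulo $M$ and have
$i\bmod M\notin F$. For each of them, set $\tilde c_i$ to digit $i\bmod M$ of
$Y$ and remove $i$ from $S$.
\end{enumerate}

\begin{lemma}\label{lem:conv}
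The algorithm computes $AB$ in $O(N\log(2+\nu^2/N))$ time and $O(N)$ words.
\end{lemma}
\begin{proof}
If $\nu\geq N^{2/3}$ then $\nu^2/N\geq N^{1/3}$, and plain convolution is within
the bound. So assume $\nu<N^{2/3}$. In particular the recursive call is valid.

\emph{Progress.} Let $\epsilon_r=2^{-\theta_r-8r-10}$. We show by induction that
$|S|\leq\epsilon_rU$ at the start of each round $r\geq1$. If this holds and
round $r$ takes place, then $\epsilon_rU\geq1$, which gives
\begin{equation}\label{eq:rounds}
 (4^r)^4\leq U\qquad\text{and}\qquad\theta_r\leq\log U .
\end{equation}
So Lemma~\ref{lem:modulus} applies. Lemma~\ref{lem:carry} applies in every
round, since $\|v\|\leq2^\theta U\leq2^{\theta+2r}M<M(\beta_r-1)$.

An index can survive round $r$ in two ways. First, it may fail to be isolated.
This does not happen for $r=0$, and for $r\geq1$ the number of such indices is
at most
\[
 2\cdot2^{8r}\epsilon_r^2\,U=2^{-2\theta_r-8r-19}\,U=\epsilon_{r+1}U/2 .
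\]
Second, it may be isolated and have its residue in $F$. The number of such
indices is at most $|F|\leq2^{2+\theta-32\theta_r}U$. This too is at most
$\epsilon_{r+1}U/2$, because $30\theta_r-\theta\geq29\cdot2^r\geq8r+21$. The
induction is complete. By~\eqref{eq:rounds} there are $O(\log\log U)$ rounds,
and $b_r=O(\log U)$ in all of them.

\emph{Correctness.} Consider $z=\fold{c-\tilde c}{M}$ at the start of a round.
We have $0\leq z\leq v$ and $Y=z(\beta)\bmod(\beta^M-1)$. If $i\in S$ is
isolated then $z_{i\bmod M}=c_i$. By Lemma~\ref{lem:carry}, step~4 therefore
assigns correct values.

\emph{Time.} Since $|S|\leq2^{-8r}U$ and $M\leq2U/4^r$, steps 1, 2 and 4 take
$O(U/4^r)$ time. In step~3 we fold $A$ and $B$ and convert each fold to an
integer of $O(Mb_r)$ bits by one scan, in $O(\nu+M)$ time. The multiplication
takes $O(Mb_r)=O(U\theta/2^r)$ time. These costs sum to $O(U\theta)$ over all
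rounds, as $\nu\log\log U=O(U)$.

We cannot afford to scan $\tilde c$ entry by entry in every round, so we
maintain the packed integer $\tilde c(\beta_r)$. Every entry found so far is
less than $\beta_r$ and occupies one digit, and a new entry can be written in
constant time. The integer takes up $O(Ub_r/\log U)$ words. We reduce it, and
likewise the product, modulo $2^{Mb_r}-1$ by adding its blocks of $Mb_r$ bits
with end-around carry. As $M\geq U^{3/4}$, this takes time linear in the number
of words.

To pass to $\tilde c(\beta_{r+1})$ we double the width of each digit. If
$b_r>\frac12\log U$ we do so one digit at a time. Otherwise we treat
$\lfloor\log U/(2b_r)\rfloor$ digits at a time, using a table built in
$O(\sqrt U\log U)$ time. Apart from the table, either method takes
$O(Ub_r/\log U)$ time. These costs form a geometric series whose last term is
$O(U)$, and all the tables together cost $O(U)$.

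Thus the time outside the recursive call is $O(N\log(2+\nu^2/N))$. Including the
recursion it is
\[
 \sum_{i\geq0}O\big(2^{-i}N\log(2+2^i\nu^2/N)\big)=O\big(N\log(2+\nu^2/N)\big).
\]

\emph{Space.} Every long integer has $O(U\log U)$ bits, so it can be stored and
multiplied in $O(U)$ words. The other arrays also take $O(U)$ words. The space
is reused between rounds and shrinks geometrically in the recursion.
\qed
\end{proof}

Lemma~\ref{lem:conv} matches the Las Vegas bound of~\cite{CJVX:2023}. It removes
the additive $N\log\log N$ term, and the precomputed advice, from the
deterministic bound of~\cite{JX:2024}. We will use it in the following form. The
division into light and heavy instances is due to
Abrahamson~\cite{Abrahamson:1987}, and the pairing of blocks is as
in~\cite{GKKP:2020}.

\begin{lemma}\label{lem:sum}
Let $N$ be a power of two. Suppose that polynomials $f_a$ and $g_a$, indexed by
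symbols $a$, have coefficients in $\{-1,0,1\}$ and degree $O(m)$, and are given
as lists with $O(N)$ non-zero terms in total. Any $N$ consecutive coefficients
of $\sum_a f_ag_a$ can be computed in $O(N^{3/2})$ time and $O(N)$ words.
\end{lemma}
\begin{proof}
Shift the exponents of all the $g_a$, allowing negative ones, so that the wanted
exponents are $[0,N)$. By sorting, cut each polynomial into \emph{parts}
according to the sign of a term and the block $[lN,(l+1)N)$ that contains its
exponent. A part of $f_a$ in block $l$ and a part of $g_a$ in block $l'$ can
contribute only if $l+l'\in\{-1,0\}$. So each part lies in at most four relevant
pairs, and these pairs can be listed in $O(N\log N)$ time.

After translation, a pair consists of two sets $A,B\subseteq[0,N)$. Its
contribution is the lower or the upper half of $AB$, with a sign. Let
$\nu=|A|+|B|$. If $\nu\leq\sqrt N$ we enumerate $A\times B$ and update the
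output directly. Otherwise we use Lemma~\ref{lem:conv}. Either way the time is
$O(\nu\sqrt N)$, and the values of $\nu$ sum to $O(N)$. The pairs are processed
one after another in the same space.
\qed
\end{proof}

For strings $W$ and $Q$ and a symbol $a$, define
\begin{equation}\label{eq:matches}
 W_a=\sum_{j:\,W[j]=a}x^j,\qquad
 Q_a=\sum_{j:\,Q[j]=a}x^{|Q|-1-j},\qquad
 C=\sum_aW_aQ_a .
\end{equation}
Then $C_{|Q|-1+y}$ is the number of positions at which $Q$ agrees with
$W[y\upto y+|Q|-1]$. So Lemma~\ref{lem:sum} gives the Hamming distances at $N$
consecutive alignments of any pattern of length $O(N)$ in $O(N^{3/2})$ time.
Taking $N=\Theta(m)$ we obtain our offline result.

\begin{theorem}\label{thm:offline}
The Hamming distances between a pattern of length $m$ and all length-$m$
substrings of a text of length $n$ can be computed deterministically in
$O(n\sqrt m)$ time and $O(m)$ words of working space.
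\end{theorem}

\section{Batches of alignments in a stream}\label{sec:batch}

Let $K$ be the least power of two with $K\geq k$, and let $H$ be a fixed
non-empty prefix of $P$. A \emph{batch} consists of the alignments of $H$ that
end at one of the last $K$ positions of the text seen so far. To \emph{solve}
the batch is to find those with Hamming distance at most $k$, together with
their distances. In this section we do so in $O(K)$ text space, however long $H$
is.

We represent the text by p-regions, as in~\cite{CS:2010,CJPS:2012}. Text symbols
that do not occur in $P$ are replaced by a new symbol $\$$, which changes no
distance. The text is cut greedily into substrings of $\Pd$, called
\emph{p-regions}, each stored as a position in $\Pd$ and a length. An arriving
symbol extends the last p-region if the result still occurs in $\Pd$, and starts
a new one otherwise. This takes constant time if we keep our place in the suffix
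tree of $\Pd$, with the children of each node held in a deterministic static
dictionary~\cite{Ruzic:08}. The pattern space holds this tree, the string $\Pd$,
and a structure that answers longest common extension (LCE) queries on $\Pd$ in
constant time. Together they take $O(m)$ words and are built in $O(m\log m)$
time.

\begin{lemma}\label{lem:regions}
An alignment in the batch with at most $k$ mismatches lies within the last
$3K+1$ p-regions.
\end{lemma}
\begin{proof}
A text substring that occurs in $\Pd$ contains the start of at most one
p-region, since a p-region that starts inside it extends at least to its end.
Consider the suffix of the text that begins with the given alignment. It splits
into at most $k+1$ matching stretches, at most $k$ mismatching symbols and at
most $K-1$ further symbols. Each of these occurs in $\Pd$. So the suffix
contains at most $2k+K\leq3K$ starts of p-regions.
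\qed
\end{proof}

Suppose two strings of equal length are each given as a list of $O(K)$
substrings of $\Pd$. Then their first $O(K)$ mismatches, with the symbols
involved, can be listed in $O(K)$ time. We walk along both lists, and each LCE
query takes us to a mismatch or to the end of a listed substring. We call this a
\emph{kangaroo comparison}, after the method of Landau and
Vishkin~\cite{LV:1986}.

For a string $X$ and $\rho\geq1$, let $\delta_\rho(X)$ be the number of indices
$j\in[\rho,|X|)$ with $X[j]\neq X[j-\rho]$. Fix a parameter $q$ with
$1\leq q\leq K$. Let $Q$ be the shortest prefix of $H$ such that
\begin{equation}\label{eq:aperiodic}
 \delta_{\rho'}(Q)>2k\qquad\text{for all }1\leq\rho'\leq q,
\end{equation}
and let $Q=H$ if there is no such prefix. Appending a symbol raises each
$\delta_{\rho'}$ by at most one. So in both cases there is a $\rho\leq q$ with
$\delta_\rho(Q)\leq2k+1$. During preprocessing we find $|Q|$ and $\rho$ by $q$
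kangaroo comparisons of $H$ with its shifts, in $O(qK)$ time. The prefix $Q$ is
periodic enough for its distances to be computed by sparse convolution. Unless
$Q=H$, it is also aperiodic enough to rule out most alignments.

Let $V$ be the longest suffix of the text that has length at most $|H|+K-1$ and
lies within the last $3K+1$ p-regions. By Lemma~\ref{lem:regions} only the
alignments of $H$ inside $V$ matter, so we may assume $|V|\geq|H|$. Let $W$ be
the prefix of $V$ of length $|V|-|H|+|Q|$. The alignments of $Q$ in $W$ have the
same starting positions as those of $H$ in $V$. We solve the batch in three
stages.

\paragraph{Stage 1: sparse polynomials.}
A substitution changes $\delta_\rho$ by at most two, and adding a symbol at
either end changes it by at most one. Hence, if $Q$ occurs in $W$ with at most
$k$ mismatches, then
\[
 \delta_\rho(W)\leq(2k+1)+2k+(K-1)\leq5K .
\]
We test whether $\delta_\rho(W)\leq5K$ by a kangaroo comparison. If not, every
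distance in the batch exceeds $k$ and we stop. Otherwise, with the notation
of~\eqref{eq:matches}, let
\[
 f_a=(1-x^\rho)W_a,\qquad g_a=(1-x^\rho)Q_a,\qquad
 G=\sum_af_ag_a=(1-x^\rho)^2C .
\]
The $f_a$ have coefficients in $\{-1,0,1\}$. They have at most
$2\delta_\rho(W)+2\rho=O(K)$ non-zero terms in total, which we read off from the
mismatches just listed and the first and last $\rho$ symbols of $W$. The $g_a$
are obtained from $Q$ in the same way.

\paragraph{Stage 2: the distances of $Q$.}
Let $i_0=|Q|-1$. We need $C_i$ for $i_0\leq i<i_0+K$. One call to
Lemma~\ref{lem:sum} gives $G_i$ in this range. Expanding $(1-x^\rho)^{-2}$ gives
\begin{equation}\label{eq:integrate}
 C_i=\frac1\rho\sum_{j\leq i,\ j\equiv i\ (\mathrm{mod}\ \rho)}(i+\rho-j)\,G_j .
\end{equation}
The coefficients $G_j$ with $j<i_0$ may be too many to compute. However, they
enter~\eqref{eq:integrate} only through the $2\rho$ sums
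\[
 E_r=\sum_{j<i_0,\ j\equiv r\ (\mathrm{mod}\ \rho)}G_j,\qquad
 E'_r=\sum_{j<i_0,\ j\equiv r\ (\mathrm{mod}\ \rho)}jG_j
 \qquad(0\leq r<\rho).
\]
Given these sums, we go through $i=i_0,i_0+1,\dots$ in order. With
$r=i\bmod\rho$, we add $G_i$ to $E_r$ and $iG_i$ to $E'_r$, and then
$C_i=((i+\rho)E_r-E'_r)/\rho$.

We compute the vectors $E$ and $E'$ one symbol $a$ at a time. Give a term
$\pm x^j$ of $f_a$ the key $j$, and a term $\pm x^{j'}$ of $g_a$ the key
$i_0-j'-\frac12$. Then $j+j'<i_0$ exactly when the term of $f_a$ has the smaller
key. Sort the terms of $f_a$ and $g_a$ together by key. Cut the list into groups
of $\lceil\rho^{4/5}\rceil$ terms, the last of which may be shorter. Pairs of
terms within one group are handled by enumeration, in $O(K\rho^{4/5})$ time over
all symbols.

For each group other than the first, let $\bar f$ be the sum of the terms of
$f_a$ in all earlier groups, and let $\bar g$ be the sum of the terms of $g_a$
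in this group. Let $\partial$ be the linear map $x^j\mapsto jx^j$. We add
\[
 \fold{\bar f\bar g}{\rho}\ \text{ to } E\qquad\text{and}\qquad
 \fold{(\partial\bar f)\bar g+\bar f(\partial\bar g)}{\rho}\ \text{ to } E'.
\]
In this way every pair with $j+j'<i_0$ is counted exactly once. The folds of
$\bar f$ and $\partial\bar f$ are maintained as we go, so a group needs three
products of vectors of length $\rho$. Karatsuba's method computes them in
$O(\rho^{8/5})$ time and $O(\rho)$ words, and all numbers involved have
$O(\log m)$ bits. Over all symbols there are $O(K/\rho^{4/5})$ groups that are
not first in their list. So these products also take $O(K\rho^{4/5})$ time.

\paragraph{Stage 3: verification.}
If $Q=H$ we are done. Otherwise~\eqref{eq:aperiodic} holds. Call an alignment a
\emph{candidate} if $Q$ has at most $k$ mismatches there. At any other alignment
$H$ has more than $k$ mismatches. Two candidates at distance $\rho'$ give
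$\delta_{\rho'}(Q)\leq2k$, by the triangle inequality on their overlap. So
candidates are more than $q$ apart and there are $O(K/q)$ of them. We compare
$H$ with the text at each candidate by a kangaroo comparison, stopping after
$k+1$ mismatches.

\medskip
Adding up the costs of the three stages, we have proved the following.

\begin{lemma}\label{lem:batch}
For any $1\leq q\leq K$, a batch can be solved from the last $3K+1$ p-regions
using $O(m)$ pattern space and $O(K)$ text space. This takes at most one call to
Lemma~\ref{lem:sum} with $N=K$, and $O(K\log K+Kq^{4/5}+K^2/q)$ further time.
The preprocessing time is $O(m\log m+qK)$.
\end{lemma}

\section{$k$-mismatch in multiple streams}\label{sec:k-mismatch}

It remains to have each answer ready on time. We use the geometric partition of
the pattern from~\cite{CEPP:2011}, stopped at scale $K$. Say that $P[m-1-d]$ has
\emph{depth} $d$. In the output for $T[i]$, this symbol is compared with
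$T[i-d]$. The symbols of depth $0$ and $1$ are compared directly on each
arrival. For each power of two $N<K$, \emph{level $N$} is responsible for the
symbols with depth in $[2N,4N)$. \emph{Level $K$} is responsible for the prefix
$H$ formed by all symbols of depth at least $2K$. Levels without symbols are
omitted.

For each $t\geq1$, level $N$ starts a \emph{job} once $T[tN-1]$ has arrived. The
job counts the mismatches that its level contributes to the outputs for
$i\in[(t+1)N,(t+2)N)$. It runs during the arrivals of $T[tN\upto(t+1)N-1]$, and
performs a $1/N$ fraction of its worst case number of steps on each of them. For
$N<K$ the job applies Lemma~\ref{lem:sum} to the
polynomials~\eqref{eq:matches}. For $N=K$ it applies Lemma~\ref{lem:batch} with
$q=\lceil\sqrt K\rceil$. Alignments that start before the beginning of the text
are ignored.

When $T[i]$ arrives and $i\geq m-1$, we add up the contributions for $i$. If
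level $K$ has found more than $k$ mismatches, or if the sum exceeds $k$, we
report that the distance is larger than $k$. Otherwise we output the sum.

\begin{lemma}\label{lem:k-mismatch}
In the read-only preprocessing model, the algorithm above solves $k$-mismatch
deterministically with $O(\sqrt k)$ worst case time per symbol, $O(m)$ pattern
space and $O(k)$ text space.
\end{lemma}
\begin{proof}
The symbols of level $N$ have depth at least $2N$. So a job only involves text
positions up to $(t+2)N-1-2N=tN-1$, all of which have arrived when it starts. It
finishes before its first result is needed. At level $K$ the alignments of $H$
end at the positions in $[(t-1)K,tK)$, so they form a batch. The levels and the
two direct comparisons partition $P$, and hence the output is correct.

A job of level $N$ takes $O(N^{3/2})$ time, by Lemmas~\ref{lem:sum}
and~\ref{lem:batch}. The time per arrival is therefore
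$\sum_NO(\sqrt N)=O(\sqrt K)$, where $N$ ranges over the powers of two up
to~$K$.

We keep the last $2K$ symbols and the last $4K+1$ p-regions in cyclic buffers.
A job records where the text ended when it started. Its input then remains
available while it runs, because a job of level $N<K$ reads only among the last
$4N$ symbols, and at most $K$ p-regions are created during a job of level~$K$.
Level $N$ stores one running job and the results of the previous one, which is
$O(N)$ words. The schedule needs only $i\bmod K$ and $\min(i,m)$. So the text
space is $O(K)$, whatever the length of the text. Finally, $K<2k$.
\qed
\end{proof}

Sharing the pattern space among the streams gives our main result.

\begin{theorem}\label{thm:main}
For all $1\leq k\leq m$ and $s\geq1$, there is a deterministic algorithm for
$k$-mismatch in $s$ streams that takes $O(\sqrt k)$ worst case time per symbol
and uses $O(m+ks)$ words. The pattern is preprocessed in $O(m\log m+k^{3/2})$
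time.
\end{theorem}

\section{$k$-mismatch with faster multiplication}\label{sec:faster}

One might expect $\sqrt k$ to be the final answer. We now show that it is not,
under the following hypothesis.
\begin{quote}
\textbf{Hypothesis M.} For some constant $0<\kappa<1$, a deterministic multitape
Turing machine multiplies two $\ell$-bit integers in
$O(\ell\log^{1-\kappa}\ell)$ steps.
\end{quote}
Such an algorithm, with a very small $\kappa$, has been announced in a recent
preprint~\cite{OpenAI:2026}. We have not checked that work, so we treat the
statement as a hypothesis. It is used only in this section.

A RAM can simulate $\Theta(\log\ell)$ steps of such a machine by one look-up in
a table of size $O(\sqrt\ell)$, indexed by the state and by the tape contents
near the heads~\cite{HPV:1975}. Similar tables convert between packed integers
and packed tapes. So Hypothesis~M lets us multiply packed $\ell$-bit integers in
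$O(\ell/\log^\kappa\ell)$ time and words. To profit from this we must avoid
spending even constant time on each entry of a convolution.

Let $N$ be a sufficiently large power of two and let $\lambda$ be the least
power of two with $\lambda\geq\log N$. Put
\[
 \beta=\lambda^{40}\qquad\text{and}\qquad
 \tau(N)=\sqrt{N\log\lambda/\lambda^\kappa}.
\]

\begin{lemma}\label{lem:packed}
Assume Hypothesis~M. Let $A,B\subseteq[0,N)$ with
$|A|+|B|\leq\lambda^2\sqrt N$. In $O(\tau(N)^2)$ time and $O(N)$ words we can
write $AB=c'+c''$, where $c'$ has entries in $[0,\lambda^{20})$ and is given as
the packed integer $c'(\beta)$, and $c''$ is given as a list of $O(N/\lambda)$
entries.
\end{lemma}
\begin{proof}
Let $c=AB$, $U=2N$ and $L=\lambda^2$. We compute $\fold{c}{U/L}$ by plain
convolution of the folds of $A$ and $B$, in $O(N/\lambda)$ time. Let $u$ consist
of $L$ consecutive copies of this vector; we do not write $u$ out. Then
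$c\leq u$ and $\|u\|=L|A||B|\leq\lambda^6U$.

Run the carry process of Lemma~\ref{lem:carry} on $\fold{c}{U/L}$. Repeating
each carry in all $L$ copies gives a complete carry process for $u$. So the
periodic extension of the resulting set is a valid set $F$ for $u$, with modulus
$U$. Let $S=F\cup\{i:u_i\geq\lambda^{20}\}$. Then $|S|\leq2U/\lambda^{14}$, and
we can list $S$ in $O(U/L)$ time. Let $c''$ be the restriction of $c$ to $S$ and
let $c'=c-c''$. By Lemma~\ref{lem:carry}, we get $c'(\beta)$ by computing
$A(\beta)B(\beta)\bmod(\beta^U-1)$ and setting the digits in $S$ to zero. The
factors have $O(N\log\lambda)$ bits, of which $|A|+|B|$ are non-zero. So forming
and multiplying them takes $O(\tau(N)^2)$ time.

We find $c''$ in rounds. Let $S'\subseteq S$ be the set of indices whose entries
are still unknown. Obtain $M$ from Lemma~\ref{lem:modulus} for $S'$ and $L$, and
compute $\fold{c}{M}$ by plain convolution. Compute $\fold{c'}{M}$ by adding the
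at most $L$ blocks of $M$ digits of $c'(\beta)$ and unpacking the sum. No digit
overflows, as $L\lambda^{20}<\beta$. Now subtract from $\fold{c}{M}$ both
$\fold{c'}{M}$ and the fold of the known entries of $c''$. This reveals $c_i$
for every $i\in S'$ that is isolated modulo $M$.

A round takes $O(N\log\lambda/\lambda)$ time. The quantity $2L^4|S'|/U$ starts
at no more than $4/\lambda^6\leq1/2$. By Lemma~\ref{lem:modulus}, each round
replaces it by at most its square. So there are $O(\log\lambda)$ rounds, and
they take $O(N\log^2\lambda/\lambda)=O(\tau(N)^2)$ time in total.
\qed
\end{proof}

\begin{theorem}\label{thm:faster}
Assume Hypothesis~M and let $k\geq4$. Then $k$-mismatch in $s$ streams has a
deterministic algorithm with $O\big(\sqrt{k\log\log k/\log^\kappa k}\big)$ worst
case time per symbol and $O(m+ks)$ words. The time in Theorem~\ref{thm:offline}
becomes $O\big(n\sqrt{m\log\log m/\log^\kappa m}\big)$.
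\end{theorem}
\begin{proof}
We first lower the time in Lemma~\ref{lem:sum} to $O(N\tau(N))$. Consider a pair
$A,B$ from its proof, with $\nu=|A|+|B|$. We use enumeration if
$\nu\leq\tau(N)$, Lemma~\ref{lem:packed} if $\tau(N)<\nu\leq\lambda^2\sqrt N$,
and plain convolution otherwise. In each case the time is $O(\nu\tau(N))$.

The lists $c''$ are applied directly to the output. The integers $c'(\beta)$ are
added into four packed accumulators, one for each choice of sign and of lower or
upper half. An accumulator is unpacked into the output and cleared after every
$\lambda$ additions, and once more at the end. No digit overflows, as
$\lambda^{21}<\beta$. This costs $O(N\log\lambda/\lambda)$ per use of
Lemma~\ref{lem:packed}, plus $O(N)$ overall. The values of $\nu$ sum to $O(N)$,
so the total time is $O(N\tau(N))$. The space is still $O(N)$.

The offline bound follows at once. In the algorithm of
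Section~\ref{sec:k-mismatch} we now take $q=\lceil K^{3/5}\rceil$. The further
time in Lemma~\ref{lem:batch} is then $O(K^{1.48})=O(K\tau(K))$. So the time per
arrival is $\sum_NO(\tau(N))=O(\tau(K))$.
\qed
\end{proof}

\section{Space lower bounds}\label{sec:space}

We now show that the space in Theorem~\ref{thm:main} cannot be reduced, whatever
the running time. For one stream, a bound of
$\Omega(k(\log\frac mk+\log\sigma))$ bits is noted in~\cite{CKP:2019} for
algorithms that must also report the mismatching positions and symbols. In our
problem only distances are reported, so the symbols have to be encoded in the
distances. For this we adapt a construction of Clifford, Jalsenius and
Sach~\cite{CJS:2013}, which turns distinct sums of binary vectors into distinct
sequences of Hamming distances. The next lemma supplies the vectors.

\begin{lemma}\label{lem:vectors}
For every $\mu\geq1$ there are vectors $v^{i,c}\in\{0,1\}^{8\mu}$, for
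$0\leq i,c<\mu$, such that the $\mu^\mu$ sums $\sum_{i}v^{i,c_i}$ are all
distinct.
\end{lemma}
\begin{proof}
Choose all bits independently and uniformly. Consider two sequences $(c_i)$ and
$(c'_i)$ that differ in exactly $d\geq1$ places. Their sums agree in a given
coordinate with probability $\binom{2d}{d}4^{-d}\leq(2d+1)^{-1/2}$, so they are
equal with probability at most $(2d+1)^{-4\mu}$. This event depends only on the
$d$ places and on the values there. Hence there are at most $\mu^{3d}$ such
events for each $d$. Bernoulli's inequality gives $(2d+1)^{\mu/d}\geq\mu$, so
$\mu^{3d}\leq(2d+1)^{3\mu}$. The probability that some two sums coincide is thus
at most $\sum_{d=1}^{\mu}(2d+1)^{-\mu}\leq\mu3^{-\mu}<1$.
\qed
\end{proof}

\begin{theorem}\label{thm:lower}
Let $1\leq k\leq m$ and $2\leq\sigma\leq m$. Over an alphabet of size $\sigma$,
every deterministic algorithm for $k$-mismatch in $s$ streams uses
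$\Omega(m\log\sigma+ks\log(\sigma m/k))$ bits in the worst case.
\end{theorem}
\begin{proof}
The pattern is the only string of length $m$ that produces the output $0$. So
different patterns lead to different memory states, and $\Omega(m\log\sigma)$
bits are needed.

Now fix a pattern. Call a family $\mathcal X$ of strings of equal length
\emph{recoverable} if each $X\in\mathcal X$ is determined by the outputs produced
when zeros are fed to a stream that has received $X$. If each stream receives a
member of $\mathcal X$, then the memory state determines all $s$ members. So
$\Omega(s\log|\mathcal X|)$ bits are needed. We give two recoverable families.

First let $P=0^m$ and $k'=\min(k,\lfloor m/2\rfloor)$. Take all binary strings
of length $m$ with exactly $k'$ ones. The later outputs give the number of ones
in every proper suffix, so the family is recoverable. Its size is
$\binom{m}{k'}\geq(m/k')^{k'}$, which gives $\Omega(ks\log(2m/k))$ bits.

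The second family gives $\Omega(ks\log\min(\sigma,k))$ bits. Let
$\mu=\lfloor\min(\sigma,k)^{1/4}\rfloor$. We may assume $\mu\geq36$, as
otherwise the first family already gives this bound. We use the $\mu^2+2$
symbols $0$, $\#$ and $(i,c)$ for $0\leq i,c<\mu$. Let
\[
 D=8\mu,\qquad \pi(i,c)=(\mu i+c+1)D+i,\qquad p=\lfloor k/(4D)\rfloor .
\]
The intervals $(\pi(i,c)-D,\pi(i,c)]$ are disjoint and lie in $[0,9\mu^3)$. Take
the vectors of Lemma~\ref{lem:vectors}. The pattern has the symbol $(i,c)$ at
position $\pi(i,c)-e$ for each $e\in[0,D)$ with $v^{i,c}_e=1$, and has $0$
everywhere else.

A string $X$ in the family has length $2pD+9\mu^3$ and is initially filled with
$\#$. For $t=1,\dots,p$ in turn, and for each $i$, we choose a value $c_{t,i}$
and write the symbol $(i,c_{t,i})$ at position $2tD+\pi(i,c_{t,i})$. We allow
any choice whose position has not been used before. Two such positions coincide
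only if they have the same $i$ and the same value of $2t+c_{t,i}$. So only the
steps $t'$ with $0<2(t-t')<\mu$ can exclude a choice, and each excludes at most
one. At least $\mu/2$ choices always remain. There are therefore at least
$(\mu/2)^{\mu p}=2^{\Omega(k\log\mu)}$ ways to make all the choices.

Follow $X$ by zeros and align $P$ at offset $y\geq1$. Since
$18\mu^3\leq\mu^4/2\leq k/2$, we have $|X|+9\mu^3\leq k\leq m$. So this
alignment is reported after all of $X$ has arrived. Its Hamming distance equals
the number of aligned positions whose two symbols are not both $0$, minus the
number of matches between symbols of the form $(i,c)$. The first number does not
depend on the choices and is at most $|X|+9\mu^3\leq k$. The output therefore
reveals the second number.

A symbol $(i,c)$ written at step $t$ matches the pattern exactly at the offsets
$2tD+e$ with $v^{i,c}_e=1$. So the numbers of matches at the offsets in
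$[2tD,2tD+D)$ form the vector $\sum_iv^{i,c_{t,i}}$. By Lemma~\ref{lem:vectors}
this determines every $c_{t,i}$. Hence different choices give different strings
and the family is recoverable.

Finally, $\sigma\leq m$ implies
$\log(\sigma m/k)\leq\log\min(\sigma,k)+2\log(m/k)$. The largest of our three
bounds is at least a third of their sum, and the theorem follows.
\qed
\end{proof}

For $\sigma=m^{\Omega(1)}$ the bound is $\Omega((m+ks)\log m)$ bits. With words
of $\Theta(\log m)$ bits, the space in Theorems~\ref{thm:main}
and~\ref{thm:faster} is then optimal up to a constant factor for every $k$
and~$s$. Even over a binary alphabet, $\Omega(k)$ such words per stream are
necessary when $k\leq m^{1-\epsilon}$ for a constant $\epsilon>0$.

\section{Open problems}\label{sec:open}

We have not shown that the exponent $1/2$ is optimal. An algorithm with
$O(k^{1/2-\epsilon})$ time per symbol and comparably fast preprocessing would
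improve the exponent of the offline Hamming distance problem, which has stood
since 1987. For combinatorial algorithms this would contradict the Boolean
matrix multiplication hypothesis, by a reduction attributed to Indyk
(see~\cite{CJVX:2023}). In the other direction, Lemma~\ref{lem:batch} shows that
any polynomial improvement to Lemma~\ref{lem:sum} within linear space gives a
polynomial improvement in multiple streams.

For constant size alphabets, it is asked in~\cite{CJPS:2012} whether
polylogarithmic time per symbol is possible in $O(m+ks)$ words. We do not settle
this. A small alphabet does not help our method, because the blocks in the proof
of Lemma~\ref{lem:sum} behave like distinct symbols. Our space bound also does
not match Theorem~\ref{thm:lower} for every choice of parameters when the
alphabet is small.

Finally, we have not improved the $O(k)$ time bound of~\cite{CJPS:2012} for the
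$k$-difference problem, and we have not addressed the conjecture made there that
the multiple stream and read-only preprocessing models are equivalent.

\begin{thebibliography}{99}

\bibitem{Abrahamson:1987}
K.~Abrahamson.
\newblock Generalized string matching.
\newblock {\em SIAM Journal on Computing}, 16(6):1039--1051, 1987.

\bibitem{ALP:2004}
A.~Amir, M.~Lewenstein, and E.~Porat.
\newblock Faster algorithms for string matching with $k$ mismatches.
\newblock {\em Journal of Algorithms}, 50(2):257--275, 2004.

\bibitem{CJVX:2023}
T.~M. Chan, C.~Jin, V.~Vassilevska Williams, and Y.~Xu.
\newblock Faster algorithms for text-to-pattern Hamming distances.
\newblock In {\em FOCS}, 2023. arXiv:2310.13174.

\bibitem{CL:2015}
T.~M. Chan and M.~Lewenstein.
\newblock Clustered integer 3SUM via additive combinatorics.
\newblock In {\em STOC}, 2015.

\bibitem{CEPP:2011}
R.~Clifford, K.~Efremenko, B.~Porat, and E.~Porat.
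\newblock A black box for online approximate pattern matching.
\newblock {\em Information and Computation}, 209(4):731--736, 2011.

\bibitem{CFPSS:2016}
R.~Clifford, A.~Fontaine, E.~Porat, B.~Sach, and T.~Starikovskaya.
\newblock The $k$-mismatch problem revisited.
\newblock In {\em SODA}, 2016. arXiv:1508.00731.

\bibitem{CJPS:2012}
R.~Clifford, M.~Jalsenius, E.~Porat, and B.~Sach.
\newblock Pattern matching in multiple streams.
\newblock In {\em CPM}, 2012. arXiv:1202.3470.

\bibitem{CJS:2013}
R.~Clifford, M.~Jalsenius, and B.~Sach.
\newblock Tight cell-probe bounds for online Hamming distance computation.
\newblock In {\em SODA}, 2013. arXiv:1207.1885.

\bibitem{CKP:2019}
R.~Clifford, T.~Kociumaka, and E.~Porat.
\newblock The streaming $k$-mismatch problem.
\newblock In {\em SODA}, 2019. arXiv:1708.05223.

\bibitem{CS:2010}
R.~Clifford and B.~Sach.
\newblock Pseudo-realtime pattern matching: Closing the gap.
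\newblock In {\em CPM}, pages 101--111, 2010.

\bibitem{FKN:2026}
N.~Fischer, Y.~Kirkpatrick, and V.~Nakos.
\newblock Faster approximate text-to-pattern Hamming distances via near-optimal
sumset estimation.
\newblock arXiv:2611.05725, 2026.

\bibitem{Furer:2014}
M.~F\"urer.
\newblock How fast can we multiply large integers on an actual computer?
\newblock In {\em LATIN}, 2014.

\bibitem{GU:2018}
P.~Gawrychowski and P.~Uzna\'nski.
\newblock Towards unified approximate pattern matching for Hamming and $L_1$
distance.
\newblock In {\em ICALP}, 2018.

\bibitem{GKKP:2020}
S.~Golan, T.~Kociumaka, T.~Kopelowitz, and E.~Porat.
\newblock The streaming $k$-mismatch problem: Tradeoffs between space and total
time.
\newblock In {\em CPM}, 2020. arXiv:2004.12881.

\bibitem{GKP:2018}
S.~Golan, T.~Kopelowitz, and E.~Porat.
\newblock Towards optimal approximate streaming pattern matching by matching
multiple patterns in multiple streams.
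\newblock In {\em ICALP}, 2018.

\bibitem{HPV:1975}
J.~Hopcroft, W.~Paul, and L.~Valiant.
\newblock On time versus space and related problems.
\newblock In {\em FOCS}, 1975.

\bibitem{JX:2024}
C.~Jin and Y.~Xu.
\newblock Shaving logs via large sieve inequality: Faster algorithms for sparse
convolution and more.
\newblock In {\em STOC}, 2024. arXiv:2403.20326.

\bibitem{Knuth:1997}
D.~E. Knuth.
\newblock {\em The Art of Computer Programming, Volume 2: Seminumerical
Algorithms}.
\newblock Addison-Wesley, third edition, 1997.

\bibitem{LV:1986}
G.~M. Landau and U.~Vishkin.
\newblock Efficient string matching with $k$ mismatches.
\newblock {\em Theoretical Computer Science}, 43:239--249, 1986.

\bibitem{OpenAI:2026}
OpenAI.
\newblock Integer multiplication below $n\log n$.
\newblock Preprint, 2026.

\bibitem{Porat:09}
B.~Porat and E.~Porat.
\newblock Exact and approximate pattern matching in the streaming model.
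\newblock In {\em FOCS}, pages 315--323, 2009.

\bibitem{Ruzic:08}
M.~Ru\v{z}i\'{c}.
\newblock Constructing efficient dictionaries in close to sorting time.
\newblock In {\em ICALP}, pages 84--95, 2008.

\end{thebibliography}

\end{document}
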